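\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Shadows of a black hole in a magnetized plasma with axion-photon mixing: exact radii and the sign of the axion effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine how the axion-photon coupling changes the shadow of a black hole in a cold magnetized plasma. Earlier work, beginning with (Phys. Rev. D 104, 064053 (2021)), used one isotropic refractive index and found that the Schwarzschild shadow shrinks. That expression is the dielectric function of a longitudinal wave. We use the full anisotropic dispersion relation instead, with no expansion in the coupling, the axion mass, the density or the cyclotron frequency. A static spherical black hole with a radial magnetic field and any transparent density profile then has three concentric shadows. We obtain their radii and prove that they interlace the ordinary and extraordinary radii of the axion-free plasma. For a massive axion, in geometric optics, light belongs to the two outer shadows. Neither of them is smaller than without the axion, and the outer edge grows strictly with the coupling. At high frequency it exceeds the vacuum radius, by an amount for which we give a sharp bound. The ordering extends to the equatorial plane of a Kerr black hole of any spin.
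\end{abstract}
\maketitle

\section{Introduction}

Axions arise in the Peccei-Quinn solution of the strong CP problem and are among the main candidates for dark matter \cite{Sikivie}. In an external magnetic field they mix with photons \cite{RS}, with a coupling limited to $g<0.66\times10^{-10}\,{\rm GeV}^{-1}$ for masses $m<0.02$ eV \cite{CAST}. In a plasma they also mix with Langmuir waves and form the axion-plasmon polariton \cite{Tercas,Mendonca}. Mixing in anisotropic plasmas has been studied mainly in order to compute conversion rates \cite{Millar,MW,Brahma}.

The Event Horizon Telescope (EHT) has shown that the black hole (BH) in M87 is surrounded by a magnetized plasma, with $B\sim1$--$30$ G and electron density $N\sim10^4$--$10^7\,{\rm cm}^{-3}$ \cite{EHT}. The effect of an unmagnetized plasma on the shadow was found for spherical BHs in \cite{PTB} and for the Kerr BH in \cite{PT}. In vacuum, the shadow radius of a spherical BH is the global minimum of the optical radius, as recently emphasized in \cite{Vert}. Rays in a magnetized plasma on a curved spacetime were treated in \cite{BB}, and double shadows are known in other birefringent theories \cite{dePaula}.

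Atamurotov, Jusufi, Jamil, Abdujabbarov and Azreg-A\"{\i}nou \cite{AJJ} proposed the shadow as a probe of the axion-plasmon coupling. Their Hamiltonian is that of an ordinary plasma after the replacement
\begin{equation}\label{old}
\omega_p^2\to\omega_p^2\Big(1+\frac{g^2B^2}{\omega_0^2-\omega_\varphi^2}\Big),
\end{equation}
with a constant $\omega_\varphi$, and they concluded that the coupling reduces the Schwarzschild shadow. The model has since been applied to Kerr \cite{Khodadi}, where an increase was reported at high spin, and to charged and noncommutative BHs \cite{Pahlavon,Gohain}. It has two difficulties. At a given frequency, Eq.~(\ref{old}) cannot be told apart from a change of density. Moreover, as we show in Sec.~\ref{sec:motion}, the expression behind it is not a refractive index of light. Other studies compute the dimming of the photon ring by conversion along fixed geodesics \cite{Nomura,Dhyani}, or treat a background axion field \cite{Chen}. To our knowledge, the shadow has not been computed from the coupled dispersion relation.

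In this paper we carry out that computation. In Sec.~\ref{sec:motion} we establish the properties of the three refractive indices and a criterion for capture. In Sec.~\ref{sec:shadow} we find the shadows for a radial magnetic field, together with their dependence on the coupling and the frequency. Rotating BHs are considered in Sec.~\ref{sec:kerr}, and a homogeneous plasma in a uniform field in Sec.~\ref{sec:uniform}. We summarize in Sec.~\ref{sec:concl}. We use Heaviside-Lorentz units with $G=c=\hbar=1$.

\section{Photon motion around the BH with axion-photon mixing}\label{sec:motion}

We start from the Lagrangian
\begin{align}
\mathcal L={}&-\tfrac14F_{\mu\nu}F^{\mu\nu}+A_\mu J^\mu\nonumber\\
&-\tfrac12\nabla_\mu\varphi\nabla^\mu\varphi-\tfrac12m^2\varphi^2+g\varphi\,{\bf E}\cdot{\bf B},
\end{align}
which gives the field equations of \cite{Mendonca}. The plasma is cold and collisionless, with immobile ions. In its rest frame the background has a magnetic field of strength $B>0$, no electric field, and $\varphi=0$. All of these are test fields, and we take $g>0$.

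\subsection{Dispersion relation}

Consider a wave with frequency $\omega$ and wave vector ${\bf k}=\omega{\bf n}$ in the plasma frame. Its amplitudes ${\bf E}$ and $\varphi$ satisfy
\begin{align}
{\bf n}\times({\bf n}\times{\bf E})+\epsilon{\bf E}+g\varphi{\bf B}&=0,\\
(\omega^2-k^2-m^2)\varphi+g{\bf B}\cdot{\bf E}&=0,
\end{align}
where $\epsilon$ is the cold plasma permittivity \cite{Stix}. With $\omega_p^2=e^2N/m_e$, we define
\begin{equation}
X=\frac{\omega_p^2}{\omega^2},\quad Y=\frac{eB}{m_e\omega},\quad Z=\frac{m^2}{\omega^2},\quad\gamma=\frac{gB}{\omega},
\end{equation}
and
\begin{gather}
S=1-\frac{X}{1-Y^2},\qquad D=-\frac{XY}{1-Y^2},\nonumber\\
P=1-X,\qquad W=1-Z,\qquad \eta=S-\frac{D^2}{S}.
\end{gather}
Let ${\bf B}$ point along $z$, and let ${\bf n}=(n_\perp,0,n_\parallel)=n(\sin\theta,0,\cos\theta)$. The equations become $\Lambda y=0$, where $y=(E_x,E_y,E_z,\omega\varphi)^T$ and
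\begin{equation}\label{Lambda}
\Lambda=\begin{pmatrix}
S-n_\parallel^2&-iD&n_\parallel n_\perp&0\\
iD&S-n^2&0&0\\
n_\parallel n_\perp&0&P-n_\perp^2&\gamma\\
0&0&\gamma&W-n^2
\end{pmatrix}.
\end{equation}
We assume that the plasma is transparent, that is, the wave lies above the right-hand cutoff:
\begin{equation}\label{transp}
X>0,\qquad Y>0,\qquad X+Y<1 .
\end{equation}
Then $\epsilon$ is positive definite and $0<\eta<S<P<1$. No restriction is placed on $g$ or $m$.

For $\theta=0$, the transverse waves have $n^2=S\pm D$ and do not feel the axion. The remaining root satisfies $P(W-n^2)=\gamma^2$, which is equivalent to
\begin{equation}\label{long}
1-\frac{\omega_p^2}{\omega^2}-\frac{g^2B^2\omega_p^2}{\omega^2(\omega^2-\omega_\varphi^2)}=0,
\end{equation}
with $\omega_\varphi^2=k^2+m^2+g^2B^2$. The left-hand side is the longitudinal permittivity of \cite{Mendonca}, and its zeros are the polaritons. In \cite{AJJ} it was set equal to $n^2$ for light travelling in any direction. This is the step that we replace.

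For $\theta=\pi/2$, the extraordinary wave decouples and has $n^2=\eta$. The ordinary wave mixes with the axion in the familiar way \cite{RS}:
\begin{equation}\label{npm}
n_\pm^2=\frac{P+W}{2}\pm\sqrt{\frac{(P-W)^2}{4}+\gamma^2}.
\end{equation}
Note that $n_+^2>\max(P,W)$ and $n_-^2<\min(P,W)$.

\subsection{Refractive indices at an arbitrary angle}

A ray that approaches the BH passes through a range of angles $\theta$, so Eq.~(\ref{npm}) alone does not determine its fate. Let $n_O^2(\theta)\ge n_X^2(\theta)$ be the two Appleton-Hartree roots of the axion-free plasma.

\medskip\noindent\textbf{Theorem 1}: \textit{Under (\ref{transp}), the equation $\det\Lambda=0$ has three real roots $n_j^2(\theta)$ with the following properties.}

\textit{(a) They satisfy}
\begin{equation}\label{inter}
n_1^2\ge n_O^2\ge n_2^2\ge n_X^2\ge n_3^2,\qquad n_X^2>0,
\end{equation}
\textit{and $n_3^2>0$ if and only if $n_-^2>0$.}

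\textit{(b) They are distinct whenever $\sin\theta\cos\theta\neq0$.}

\textit{(c) The positive roots obey}
\begin{align}
n_1^2\sin^2\theta&\le n_+^2,\label{c1}\\
n_2^2\sin^2\theta&\le\min\{\max(S,n_-^2),\,\max(\eta,W)\},\label{c2}\\
n_3^2\sin^2\theta&\le\min(\eta,n_-^2).\label{c3}
\end{align}
\textit{Likewise, $n_O^2\sin^2\theta\le P$ and $n_X^2\sin^2\theta\le\eta$.}

\medskip\noindent\textit{Proof.} Let $\mathcal E$ be the value of $\Lambda$ at $n=0$. Put $\xi=(\sin\theta,0,\cos\theta,0)^T$ and $\Pi=1-\xi\xi^\dagger$, so that $\Lambda=\mathcal E-n^2\Pi$. The number $\epsilon_L=\xi^\dagger\mathcal E\xi=S\sin^2\theta+P\cos^2\theta$ is positive. Completing the square in the component along $\xi$ shows that $\Lambda$ is congruent to
\begin{equation}\label{schur}
\epsilon_L\oplus(\mathcal N-n^2),\qquad
\mathcal N=\Pi\Big(\mathcal E-\frac{\mathcal E\xi\xi^\dagger\mathcal E}{\epsilon_L}\Big)\Pi ,
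\end{equation}
where $\mathcal N$ acts on the three-dimensional range of $\Pi$. The roots are therefore the eigenvalues of the Hermitian matrix $\mathcal N$.

Since $\xi$ has no axion component, the $2\times2$ block of $\mathcal N$ belonging to the transverse electric field involves only $\epsilon$. It is the matrix that the same construction gives without the axion. It is positive definite, with eigenvalues $n_O^2$ and $n_X^2$. Cauchy's interlacing theorem for a principal submatrix \cite{HJ} gives (\ref{inter}). Furthermore, $\mathcal N>0$ is equivalent to $\mathcal E>0$, and hence to $n_-^2>0$. This proves (a).

In the order $(E_y,E_x,E_z,\omega\varphi)$, the matrix $\Lambda$ is tridiagonal, with off-diagonal entries $iD$, $n_\parallel n_\perp$ and $\gamma$. A multiple root would be positive by (a), so for $\sin\theta\cos\theta\ne0$ none of these entries would vanish. A null vector would then be fixed by its first component. By (\ref{schur}), however, the dimension of the kernel equals the multiplicity of the root. This proves (b).

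For (c) we count negative eigenvalues. By (\ref{schur}), $\Lambda$ has at most $3-j$ of them at $n^2=n_j^2$. On the subspace $E_x=0$ we have
\begin{equation}
\Lambda\le(S-n_\perp^2)\oplus\begin{pmatrix}P-n_\perp^2&\gamma\\ \gamma&W-n_\perp^2\end{pmatrix}.
\end{equation}
Hence at most $3-j$ of the numbers $S,n_+^2,n_-^2$ lie below $n_\perp^2$. On the subspace $E_z=0$ we have
\begin{equation}
\Lambda\le\begin{pmatrix}S&-iD\\ iD&S-n_\perp^2\end{pmatrix}\oplus(W-n_\perp^2),
\end{equation}
where the $2\times2$ block has determinant $S(\eta-n_\perp^2)$. Hence at most $3-j$ of the numbers $\eta,W$ lie below $n_\perp^2$. Since $n_+^2$ exceeds both $S$ and $n_-^2$, these two statements give (\ref{c1})--(\ref{c3}). The bounds on $n_O$ and $n_X$ follow in the same way after deleting the last row and column of $\Lambda$. $\square$

\medskip
At $\theta=\pi/2$ the roots are $n_+^2$, $\max(\eta,n_-^2)$ and $\min(\eta,n_-^2)$. Thus (\ref{c1}), (\ref{c3}) and the bounds for $O$ and $X$ are attained there.

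\subsection{Condition for capture}

Geometric optics is the limit $\omega M\to\infty$ at fixed $X,Y,Z,\gamma$, where $M$ is the mass of the BH. Each nondegenerate branch then propagates separately, with the Hamiltonian \cite{Synge,BB}
\begin{equation}\label{H}
\mathcal H_j=\tfrac12\big[g^{\mu\nu}p_\mu p_\nu-(n_j^2-1)\omega^2\big]=\tfrac12(k^2-\omega^2n_j^2).
\end{equation}
Here $\omega=-p_\mu u^\mu$, $u^\mu$ is the velocity of the plasma, and $j\in\{1,2,3,O,X\}$. Conversion between branches is discussed in Sec.~\ref{sec:conv}.

In the configurations below, $\omega_0=-p_t$ and an angular momentum $L$ are conserved. Once they are fixed, $\omega>0$ and the tangential wave number $k_t$ depend only on $r$, and $k^2=k_r^2+k_t^2$. A ray is then a curve in the strip with coordinates $(r,k_r)$, $r>r_h$, where $r_h$ is the horizon radius. It lies on the boundary of the allowed region
\begin{equation}
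\mathcal A_j=\{k<\omega n_j\}.
\end{equation}

We assume that the medium is smooth and satisfies (\ref{transp}) at all radii. We also assume that $\omega_p$, $B$ and the plasma speed vanish at infinity. When branch 3 is considered, we require $m<\omega_0$ and $n_-^2>0$ everywhere, since otherwise it cannot travel from infinity to the horizon.

We call $L$ \emph{regular} for branch $j$ if $\mathcal H_j$ is smooth and has nonzero gradient along its zero set in the strip. We call a ray \emph{captured} if, traced back from a distant observer, it tends to the horizon.

\medskip\noindent\textbf{Lemma}: \textit{For regular $L$, the ray of branch $j$ is captured if and only if $\mathcal A_j$ contains a path from infinity to the horizon.}

\medskip\noindent\textit{Proof.} As $r\to\infty$ we have $k_t\to0$, and $n_j^2$ tends to a positive constant. Its Lipschitz constant in $\theta$ tends to zero, because $\partial_\theta\mathcal N\to0$. Hence, for large $r$, each line $r={\rm const}$ meets $\mathcal A_j$ in a single interval. Its endpoints form the incoming and the outgoing ray.

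The zero set of $\mathcal H_j$ is a one-dimensional manifold without equilibria, and it is compact over every compact interval of $r$. The outgoing ray, traced backwards, must eventually leave each such compact piece for good. It therefore either tends to $r_h$ or returns to infinity as the incoming ray. In the first case, a slight displacement of the ray to the allowed side gives the required path. In the second case, the ray separates the distant part of $\mathcal A_j$ from the horizon, and no path in $\mathcal A_j$ can cross it. $\square$

\section{BH shadow in a radial magnetic field}\label{sec:shadow}

We now take the metric
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),
\end{equation}
with $f(r_h)=0$, $f>0$ for $r>r_h$, and $f\to1$ at infinity. The Schwarzschild case is $f=1-2M/r$. The plasma is at rest, and $\omega_p(r)$ is any bounded profile satisfying the assumptions above. This includes the power laws used in \cite{AJJ}. The magnetic field is radial, $B=Q/r^2$, which is the only spherically symmetric possibility.

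Here $\omega=\omega_0/\sqrt f$ and $k_t=k\sin\theta=L/r$. With $b=L/\omega_0$ and $\rho=r/\sqrt f$, Eq.~(\ref{H}) becomes
\begin{equation}\label{G}
\mathcal H_j=\frac{\omega_0^2\,(b^2-G_j^2)}{2r^2\sin^2\theta},\qquad G_j=\rho\,n_j(r,\theta)\sin\theta .
\end{equation}
For a ray that reaches the observer as light, $b$ is the impact parameter. For $b>0$ we may use $(r,\theta)$, $0<\theta<\pi$, as coordinates on the strip, and then $\mathcal A_j=\{G_j>b\}$. We assume that $n_-^2=\eta$ at no more than finitely many radii. This condition concerns only branches 2 and 3.

\subsection{Radii of the shadows}

\noindent\textbf{Theorem 2}: \textit{Apart from a set of $b$ of measure zero, a ray of branch $j$ is captured if and only if $b<R_j$, where}
\begin{equation}\label{pass}
R_j=\sup_\Gamma\,\inf_\Gamma G_j
\end{equation}
\textit{and $\Gamma$ runs over paths from infinity to the horizon. The radii satisfy}
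\begin{equation}\label{order}
R_3\le R_X\le R_2\le R_O<R_1,
\end{equation}
\textit{and}
\begin{align}
R_1^2&=\min_r\rho^2n_+^2,& R_3^2&=\min_r\rho^2\min(\eta,n_-^2),\label{R13}\\
R_O^2&=\min_r\rho^2P,& R_X^2&=\min_r\rho^2\eta .\label{ROX}
\end{align}
\textit{Let $\bar R_2^2=\min_r\rho^2\max(\eta,n_-^2)$, attained at $r_2$. Then}
\begin{equation}\label{R2}
0\le R_2^2-\bar R_2^2\le\frac{\rho^2D^2}{S}\bigg|_{r_2},
\end{equation}
\textit{and $R_2=\bar R_2$ if either $W\le\eta$ or $n_-^2\ge S$ at $r_2$. The radius $R_1$ increases strictly with $g$ and decreases strictly with $m$, while $R_3$ is nonincreasing in $g$.}

\medskip\noindent\textit{Proof.} By Theorem 1(b), the functions $G_1,G_2,G_3$ are smooth, except that $G_2$ and $G_3$ may fail to be so at the finitely many points where $\theta=\pi/2$ and $n_-^2=\eta$. The same tridiagonal argument, together with $P>\eta$, shows that $G_O$ and $G_X$ are smooth. By Sard's theorem and (\ref{G}), almost every $b$ is regular.

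The region $\{G_j>b\}$ contains a path from infinity to the horizon if $b<R_j$, and contains none if $b>R_j$. The Lemma now gives the first claim. The non-strict inequalities in (\ref{order}) follow from (\ref{inter}) and (\ref{pass}).

The line $\theta=\pi/2$ is an admissible path, and every admissible path crosses every radius. Hence
\begin{equation}\label{sandwich}
\inf_rG_j(r,\pi/2)\le R_j\le\inf_r\,\sup_\theta G_j(r,\theta).
\end{equation}
For $j=1,3,O,X$ the two sides coincide by Theorem 1(c), which gives (\ref{R13}) and (\ref{ROX}). The minima are attained, because $\rho\to\infty$ at both ends while the indices have positive limits.

For $j=2$ the left side of (\ref{sandwich}) is $\bar R_2$. We bound the right side by using (\ref{c2}) at $r_2$. Since $S-\eta=D^2/S$, this gives (\ref{R2}). The two sides agree if $n_-^2\ge S$. They also agree if $W\le\eta$, because then $n_-^2<\eta$.

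Finally, at each radius $n_+^2$ exceeds $P$, increases strictly with $g$ and decreases strictly with $m$, while $n_-^2$ decreases with $g$. These properties pass to the attained minima. $\square$

\medskip
The formula for $R_O$ is that of \cite{PTB}. Written out, the outer radius is
\begin{align}\label{main}
R_1^2=\min_r\,r^2\bigg[&\frac1f-\frac{\omega_p^2+m^2}{2\omega_0^2}\nonumber\\
&+\sqrt{\frac{(\omega_p^2-m^2)^2}{4\omega_0^4}+\frac{g^2B^2}{f\,\omega_0^2}}\;\bigg].
\end{align}
It is exact and does not depend on the cyclotron frequency. In contrast to Eq.~(\ref{old}), the axion term survives as $\omega_p\to0$.

\subsection{The shadow seen in light}

Let $m>0$. At infinity $\mathcal N\to{\rm diag}(1,1,1-m^2/\omega_0^2)$, so branches 1 and 2 are the two polarizations of light and branch 3 is the axion. Against an unpolarized background, the image is black for $b<R_2$ and loses half of the light for $R_2<b<R_1$. Without the axion the corresponding edges are $R_X$ and $R_O$. Theorem 2 gives
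\begin{equation}
R_2\ge R_X,\qquad R_1>R_O .
\end{equation}
Thus, in geometric optics, \emph{the axion never shrinks the shadow, and it strictly enlarges the outer edge}. The decrease found in \cite{AJJ} is a property of the third radius.

For a sufficiently heavy axion only the outer edge moves. Suppose that $W\le\eta$ at a radius where $\rho^2\eta$ is minimal, that is,
\begin{equation}
m^2\ge\omega_p^2\,\frac{1-X}{1-X-Y^2}.
\end{equation}
Then (\ref{c2}) and (\ref{sandwich}) give $R_2=R_X$ for every $g$.

Next, suppose that $\rho^2P$ has a unique minimizer $r_O$ and that $m>\omega_p(r_O)$. As $g\to0$, the minimizer in (\ref{main}) tends to $r_O$. Using $n_+^2-P=\gamma^2/(n_+^2-W)$, we obtain
\begin{equation}\label{weak}
R_1^2-R_O^2=\frac{\rho^2g^2B^2}{m^2-\omega_p^2}\bigg|_{r_O}+o(g^2).
\end{equation}
The relative shift is of order $g^2B^2/m^2$ for $m\gg\omega_p$. For $\omega_\varphi\ll\omega_0$, Eq.~(\ref{old}) predicts a shift of order $g^2B^2\omega_p^2/\omega_0^4$ and of the opposite sign.

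\subsection{Dependence on the frequency}

In this subsection the BH is Schwarzschild, and $R_0=3\sqrt3M$ is its vacuum shadow radius. By (\ref{ROX}), a transparent axion-free plasma always gives $R_X\le R_O<R_0$.

\medskip\noindent\textbf{Theorem 3}: \textit{(a) $R_1^2$ is a concave function of $\omega_0^{-2}$, and}
\begin{equation}\label{high}
R_1=R_0+\frac{3M\,gB(3M)}{2\omega_0}+O(\omega_0^{-2}).
\end{equation}
\textit{Hence $R_1>R_0$ at high frequency, and $R_1$ crosses $R_0$ at most once as the frequency is lowered.}

\textit{(b) At every frequency allowed by (\ref{transp}),}
\begin{equation}\label{bound}
R_1^2\le\min_r\rho^2\bigg[1+\frac{g^2B^2}{(\omega_p+m)^2}\bigg].
\end{equation}
\textit{Let $m>0$, and let $r_*$ minimize the right-hand side. Equality holds at}
\begin{equation}\label{wstar}
\omega_0=\frac{(\omega_p+m)\sqrt{f\,\omega_pm}}{gB}\bigg|_{r_*},
\end{equation}
\textit{provided that at this frequency (\ref{transp}) holds and $\rho^2n_+^2$ has only one stationary point.}

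\medskip\noindent\textit{Proof.} Put $\tau=\omega_0^{-2}$. At fixed $r$, the square root in (\ref{main}) has the form $\sqrt{\tau(\alpha\tau+\beta)}$ with $\alpha,\beta\ge0$. This is the geometric mean of two nonnegative affine functions, so it is concave. A minimum of concave functions is concave.

Next, $n_+^2=1+\gamma+O(\omega_0^{-2})$ uniformly in $r$, and $\rho^2$ has a nondegenerate minimum at $r=3M$. Therefore $R_1^2=R_0^2[1+\gamma(3M)]+O(\omega_0^{-2})$. With $\gamma(3M)=gB(3M)/(\sqrt3\,\omega_0)$ this is (\ref{high}). A concave function that starts at zero and is initially positive has at most one further zero. This proves (a).

For (b), let $\delta=n_+^2-1$, so that $(\delta+X)(\delta+Z)=\gamma^2$. This can be written as
\begin{equation}
\delta\,(\sqrt X+\sqrt Z)^2+(\delta-\sqrt{XZ})^2=\gamma^2 .
\end{equation}
Hence $\delta\le g^2B^2/(\omega_p+m)^2$ at every radius, which gives (\ref{bound}). At the frequency (\ref{wstar}), $\delta=\sqrt{XZ}$ is the positive root at $r_*$, so the local inequality is an equality there. The function $\rho^2n_+^2$ then touches the function minimized in (\ref{bound}) from below at its minimum. It is thus stationary at $r_*$, and by hypothesis this is its own minimum. $\square$

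\medskip
An edge outside $R_0$ cannot be imitated by any choice of density profile. The degeneracy of Eq.~(\ref{old}) is therefore lifted, although the effect is very small for known sources. For M87 we take $B=30$ G and $N=10^4\,{\rm cm}^{-3}$ at $r=3M$, with $g$ at the limit of \cite{CAST}. Then $gB\simeq4\times10^{-20}$ eV and $\omega_p\simeq4\times10^{-9}$ eV. Equation (\ref{bound}) gives $R_1/R_0-1<10^{-22}$ at all frequencies.

\subsection{Conversion between the branches}\label{sec:conv}

At finite wavelength a wave can jump between nearly degenerate branches \cite{RS}. This matters when a ray meets a level crossing such as $\omega_p=m$, and for realistic couplings a jump there can be the likely outcome. It also explains why (\ref{main}) need not tend to $R_O^2$ as $g\to0$ for a light axion: the limits of short wavelength and weak coupling do not commute.

Equation (\ref{order}) fixes the sign of the effect in the other case as well. On the pair of branches $(1,2)$ both edges lie at or outside their axion-free positions. On the pair $(2,3)$ both lie at or inside them. We do not compute the jump probabilities, but the following statement is independent of them.

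\medskip\noindent\textbf{Proposition}: \textit{Allow a ray to change branch finitely many times, keeping $\omega_0$, $L$ and the sense of its radial motion. It is captured if $0<b<R_3$, and it is not captured if $b>R_1$.}

\medskip\noindent\textit{Proof.} Along the ray, $n_\perp=b/\rho$. If $b>R_1$, then $n_\perp>n_+$ at some radius. By (\ref{inter}) and (\ref{c1}), no branch can reach that radius.

If $b<R_3$, then $n_\perp^2<n_3^2(\pi/2)$ at every radius. By (\ref{schur}), $\Lambda$ is then positive definite at $n_\parallel=0$. Let $y$ be the null vector of any branch. Keeping $y$ and $n_\perp$ fixed, regard
\begin{equation}
y^\dagger\Lambda y=y^\dagger\mathcal Ey-|{\bf n}\times{\bf E}|^2-n^2|\omega\varphi|^2
\end{equation}
as a function of $n_\parallel$. It is concave, positive at zero, and vanishes at the actual value of $n_\parallel$. Its derivative there is consequently nonzero. This is the derivative of the vanishing eigenvalue of $\Lambda$, which defines the same dispersion surface as $\mathcal H_j$. Hence $\partial\mathcal H_j/\partial k_r\ne0$, and the radial velocity never vanishes on any branch. $\square$

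\section{Equatorial shadow of a rotating BH}\label{sec:kerr}

Consider the Kerr metric of any spin $|a|\le M$. The same argument applies to any asymptotically flat, stationary, axisymmetric and circular BH metric with equatorial reflection symmetry. The plasma rotates with an arbitrary angular velocity $\Omega$, so that $u=u^t(\partial_t+\Omega\,\partial_\phi)$. The density, the flow and the tensor ${\bf B}\otimes{\bf B}$ are assumed to share the symmetries of the metric. On the equatorial plane ${\bf B}$ is then either tangent or normal to the plane, and we treat the two cases separately.

The indices depend on the field only through $B^2$ and $({\bf k}\cdot{\bf B})^2$, so equatorial rays stay in the plane. For them $L=p_\phi$, $k_r^2=g^{rr}p_r^2$, and
\begin{align}
\omega&=u^t(\omega_0-\Omega L),\\
k_t^2&=\omega^2+g^{tt}\omega_0^2-2g^{t\phi}\omega_0L+g^{\phi\phi}L^2 .
\end{align}
We consider those $L$ for which the assumptions of Sec.~\ref{sec:motion} hold. Let $\mathcal C_j$ be the set of captured values of $L/\omega_0$. It is the horizontal section of the shadow seen by a distant equatorial observer.

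\medskip\noindent\textbf{Theorem 4}: \textit{(a) If ${\bf B}$ is tangent to the plane, with any radial and toroidal components, then}
\begin{equation}\label{nest}
\mathcal C_3\subseteq\mathcal C_X\subseteq\mathcal C_2\subseteq\mathcal C_O\subseteq\mathcal C_1 ,
\end{equation}
\textit{each inclusion holding among the values of $L$ that are regular for both branches.}

\textit{(b) If ${\bf B}$ is normal to the plane, the extraordinary wave is unaffected by the axion. The two mixed waves are captured exactly when}
\begin{equation}\label{V}
V_\pm(r)\equiv\omega^2n_\pm^2-k_t^2>0\quad\text{for all }r>r_h .
\end{equation}
\textit{Their capture sets satisfy $\mathcal C_-\subseteq\mathcal C_O\subseteq\mathcal C_+$. As $g$ increases, $\mathcal C_+$ grows and $\mathcal C_-$ shrinks. A ray of the $+$ wave that is marginally captured at one coupling is captured at every larger coupling.}

\medskip\noindent\textit{Proof.} For fixed $L$, the quantities $\omega$, $k$ and $\theta$ at a point of the strip are the same for all branches. By (\ref{inter}) the allowed regions are nested, and the Lemma gives (a).

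In case (b), $\theta=\pi/2$ along the whole ray, and $\Lambda$ is block diagonal. The extraordinary wave decouples, and the other two obey $k_r^2=V_\pm$. They reach the horizon exactly when $V_\pm$ has no zero. At each radius $n_-^2<P<n_+^2$, with $n_+^2$ strictly increasing and $n_-^2$ strictly decreasing in $g$. The inclusions follow. A marginal ray has $V_+\ge0$ everywhere, so it has $V_+>0$ everywhere at any larger coupling. $\square$

\medskip
For $m>0$, the waves that arrive as light are those of branches 1 and 2 in case (a). In case (b) they are the $+$ wave and the extraordinary wave. The horizontal section of the visible shadow therefore never shrinks, whatever the spin and the rotation law of the plasma.

\section{Shadow and deflection angle in a uniform magnetic field}\label{sec:uniform}

We finally consider the simplest configuration of \cite{AJJ}: a Schwarzschild BH in a static plasma with $\omega_p={\rm const}$ and a uniform field $B_0$. The test field is Wald's solution $A_\phi=\frac12B_0r^2\sin^2\vartheta$ \cite{Wald}. On the equator it is normal to the plane and has strength $B=B_0\sqrt f$. Hence $B\omega=B_0\omega_0$ is constant, and Eq.~(\ref{npm}) becomes $g^{\mu\nu}p_\mu p_\nu=-\mu_\pm^2$ with
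\begin{equation}\label{mu}
\mu_\pm^2=\frac{\omega_p^2+m^2}{2}\mp\sqrt{\frac{(\omega_p^2-m^2)^2}{4}+g^2B_0^2\omega_0^2}.
\end{equation}
The mixed equatorial rays are thus exact geodesics with constant squared masses, of which $\mu_+^2$ may be negative. The mixing angle is also constant, so there is no level crossing between these two waves.

For either sign, put $v^2=1-\mu_\pm^2/\omega_0^2$, assumed positive, and $s=\sqrt{1+8v^2}$. The critical value of $L^2/\omega_0^2$ is the minimum of $r^2[v^2+2M/(r-2M)]$. The stationarity condition is $v^2(r-2M)^2+M(r-4M)=0$, which has one root with $r>2M$. We find
\begin{equation}
r_{\rm p}=2M\,\frac{s+3}{s+1},\qquad \frac{L_c^2}{\omega_0^2}=\frac{M^2(s+3)^3}{2(s+1)} .
\end{equation}
For $v=1$ these reduce to $3M$ and $27M^2$. The critical angular momentum increases with $v$, in agreement with Theorem 4(b).

Here the medium extends to the observer, so the impact parameter is $b=L/(v\omega_0)$. The horizontal half-width of the shadow is given by
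\begin{equation}\label{Runi}
R_{\rm sh}^2=\frac{4M^2(s+3)^3}{(s+1)^2(s-1)} .
\end{equation}
This is the minimum of $r^2[1+2M/(v^2(r-2M))]$, and it decreases with $v$. The observer's own refractive index thus reverses the trend, as it does in an ordinary homogeneous plasma \cite{PTB}. The photon-like wave is the $+$ wave for $m>\omega_p$ and the $-$ wave for $m<\omega_p$. Its apparent shadow accordingly narrows with $g$ in the first case and widens in the second.

The orbit equation for $w=1/r$ is $d^2w/d\phi^2+w=3Mw^2+M\mu_\pm^2/L^2$, as in a homogeneous plasma \cite{BKT}. To first order in $M/b$, the deflection angle is therefore
\begin{equation}
\hat\alpha_\pm=\frac{2M}{b}\bigg[1+\frac{1}{1-\mu_\pm^2/\omega_0^2}\bigg].
\end{equation}
The homogeneous-plasma expressions of \cite{AJJ} for the photon orbit and the deflection angle keep their form on the equator, but the effective mass (\ref{old}) must be replaced by the two masses (\ref{mu}).

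\section{Conclusions}\label{sec:concl}

In this work we derived the BH shadow from the coupled equations of photons, axions and a cold magnetized plasma. For a radial field there are three circular shadows, ordered as $R_3\le R_X\le R_2\le R_O<R_1$. The outer radius is given by Eq.~(\ref{main}) for any transparent density profile and any coupling. For a massive axion in geometric optics, with the observer outside the medium, the visible shadow grows with the coupling. This is opposite to the conclusion drawn from the isotropic axion-plasmon model.

The outer edge exceeds the vacuum radius at high frequency, which the plasma alone cannot achieve. The excess obeys the sharp bound (\ref{bound}), and for M87 it is far below observational reach. The same ordering of the shadows holds on the equator of a rotating BH.

Our results concern rays in a cold plasma, and QED vacuum birefringence has been neglected. The complete shadow was obtained only for the radial field. For rotating BHs and for the uniform field we obtained its equatorial section. When conversion between branches is important, we have located the edges but not the brightness between them. The off-equatorial shape and this brightness profile remain to be determined.

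\begin{thebibliography}{99}
\bibitem{Sikivie} P. Sikivie, Rev. Mod. Phys. \textbf{93}, 015004 (2021).
\bibitem{RS} G. Raffelt and L. Stodolsky, Phys. Rev. D \textbf{37}, 1237 (1988).
\bibitem{CAST} CAST Collaboration, Nature Phys. \textbf{13}, 584 (2017).
\bibitem{Tercas} H. Ter\c{c}as, J. D. Rodrigues, and J. T. Mendon\c{c}a, Phys. Rev. Lett. \textbf{120}, 181803 (2018).
\bibitem{Mendonca} J. T. Mendon\c{c}a, J. D. Rodrigues, and H. Ter\c{c}as, arXiv:1901.05910.
\bibitem{Millar} A. J. Millar, S. Baum, M. Lawson, and M. C. D. Marsh, arXiv:2107.07399.
\bibitem{MW} J. I. McDonald and S. J. Witte, arXiv:2309.08655.
\bibitem{Brahma} N. Brahma and K. Schutz, arXiv:2410.14771.
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{910}, L13 (2021).
\bibitem{PTB} V. Perlick, O. Yu. Tsupko, and G. S. Bisnovatyi-Kogan, Phys. Rev. D \textbf{92}, 104031 (2015).
\bibitem{PT} V. Perlick and O. Yu. Tsupko, Phys. Rev. D \textbf{95}, 104003 (2017).
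\bibitem{Vert} V. Vertogradov, N. J. L. S. Lobos, A. \"Ovg\"un, and R. C. Pantig, arXiv:2608.21018.
\bibitem{BB} A. Broderick and R. Blandford, Mon. Not. R. Astron. Soc. \textbf{342}, 1280 (2003).
\bibitem{dePaula} M. A. A. de Paula, H. C. D. Lima, P. V. P. Cunha, C. A. R. Herdeiro, and L. C. B. Crispino, arXiv:2603.17007.
\bibitem{AJJ} F. Atamurotov, K. Jusufi, M. Jamil, A. Abdujabbarov, and M. Azreg-A\"{\i}nou, Phys. Rev. D \textbf{104}, 064053 (2021), arXiv:2109.08150.
\bibitem{Khodadi} M. Khodadi, arXiv:2211.00300.
\bibitem{Pahlavon} Y. Pahlavon \textit{et al.}, arXiv:2406.09431.
\bibitem{Gohain} M. M. Gohain, K. Bhuyan, and P. Chutia, arXiv:2504.00581.
\bibitem{Nomura} K. Nomura, K. Saito, and J. Soda, arXiv:2212.03020.
\bibitem{Dhyani} R. Dhyani, S. Sen, I. Banerjee, A. Chakraborty, and A. Chatterjee, arXiv:2605.22696.
\bibitem{Chen} S. Chen and J. Jing, arXiv:2310.06490.
\bibitem{Stix} T. H. Stix, \textit{Waves in Plasmas} (AIP, New York, 1992).
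\bibitem{HJ} R. A. Horn and C. R. Johnson, \textit{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Sec.~4.3.
\bibitem{Synge} J. L. Synge, \textit{Relativity: The General Theory} (North-Holland, Amsterdam, 1960).
\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{10}, 1680 (1974).
\bibitem{BKT} G. S. Bisnovatyi-Kogan and O. Yu. Tsupko, Mon. Not. R. Astron. Soc. \textbf{404}, 1790 (2010).
\end{thebibliography}

\end{document}
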